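\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\Ku}{\mathbb{K}[\mathbf{u}]}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\FP}{\mathcal{FP}}
\newcommand{\SSM}{\operatorname{Mat}^{\mathrm{ss}}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the Gr\"obner basis theorem for skew-symmetric matrix Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

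\begin{abstract}
Skew-symmetric matrix Schubert varieties are defined by bounding the ranks of the upper left submatrices of a skew-symmetric matrix. Marberg and Pawlowski found Pfaffian generators and a Gr\"obner basis for their prime ideals, and computed the initial ideals. We give a short, elementary proof of this theorem in all characteristics. It consists of two exchange arguments and an induction showing that the standard monomials are linearly independent. The proof applies to every antidiagonal term order, where the original required the reverse lexicographic one. We also recover the decomposition of the initial ideals by fpf-involution pipe dreams and the shellability of their Stanley--Reisner complexes.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an algebraically closed field $\KK$ of any characteristic. A \emph{matrix Schubert variety} consists of the matrices over $\KK$ whose upper left submatrices have ranks at most those of a given partial permutation matrix. Fulton \cite{Fulton} showed that the minors expressing these conditions generate a prime ideal. Knutson and Miller \cite{KM} showed that the same minors form a Gr\"obner basis, and that pipe dreams index the components of the initial ideal. Marberg and Pawlowski \cite{MP} proved the skew-symmetric counterparts of these results, and the purpose of this article is to give a simpler proof of their theorem.

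We begin with its statement. Put $[n]=\{1,\dots,n\}$, and write $N_{AB}$ for the submatrix of $N$ with rows $A$ and columns $B$. Let $\SSM_n$ be the space of $n\times n$ skew-symmetric matrices with zero diagonal. Its coordinate ring is $\Ku=\KK[u_{ij}:n\ge i>j\ge1]$, and we treat $u_{ji}$ as another name for $u_{ij}$. Let $\cU$ be the generic element of $\SSM_n$, so that $\cU_{ij}=u_{ij}=-\cU_{ji}$ for $i>j$.

A \emph{matching} $z$ on $[n]$ is a set of disjoint two-element subsets of $[n]$. Let $z(a)$ be the partner of $a$, with $z(a)=\infty$ if there is none. The \emph{rank table} and the \emph{skew-symmetric matrix Schubert variety} of $z$ are
\[
r_z(i,j)=|\{a\in[i]:z(a)\le j\}|,\qquad
X_z=\{N\in\SSM_n:\rank N_{[i][j]}\le r_z(i,j)\text{ for all }i,j\in[n]\}.
\]
Let $I(X_z)$ be the vanishing ideal of $X_z$. Let $I_z$ be the ideal generated by the Pfaffians $\pf(\cU_{RR})$, where $|R|$ is even and there are $n\ge i\ge j\ge 1$ with $R\subseteq[i]$ and $|R\cap[j]|>r_z(i,j)$.

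A \emph{cell} is a pair of positive integers, drawn in matrix coordinates. An \emph{antidiagonal} is a finite set $P$ of cells that are pairwise incomparable in the componentwise order. We call $P$
\begin{itemize}
\item \emph{proper} if it has no cell $(a,a)$;
\item \emph{untwisted} if it has no cells $(a,b),(a',b')$ with $b'<a<a'<b$;
\item \emph{forbidden} for $z$ if $P\subseteq[i]\times[j]$ and $|P|=r_z(i,j)+1$ for some $n\ge i\ge j\ge1$.
\end{itemize}
For proper $P$, let $u_P$ be the product of the \emph{distinct} variables $u_{ab}$ with $(a,b)\in P$. Let $J_z$ be the ideal generated by the $u_P$ with $P$ proper and forbidden for $z$. Finally, write $P^T$ for the transpose of $P$, let $B$ be the set of columns of $P$ and $C$ the set of rows of $P\setminus P^T$, and put
\begin{equation}\label{f-eq}
f_P=\pf\begin{bmatrix}\cU_{BB}&\cU_{BC}\\ \cU_{CB}&0\end{bmatrix}.
\end{equation}
In the notation of \cite{MP}, matchings correspond to the elements of $\operatorname{FPF}_n(\mathcal I_n)$, and if $P$ has row set $A$ then $P=A\odot B$, $C=A\ominus B$, $u_P=u^{\mathrm{ss}}_{AB}$ and $f_P=f_{AB}$.

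\begin{thm}[{\cite[\S4.1]{MP}; see Section~\ref{main-sect}}]\label{main-thm}
Let $z$ be a matching on $[n]$, and give $\Ku$ the reverse lexicographic term order.
\begin{enumerate}[(a)]
\item We have $J_z=\init(I_z)=\init(I(X_z))$.
\item The ideal $I_z$ equals $I(X_z)$ and is prime.
\item The $f_P$ with $P$ untwisted and forbidden for $z$ form a Gr\"obner basis of $I(X_z)$.
\end{enumerate}
\end{thm}

We also reprove the following description of the initial ideal. The set $\FP(z)$ of \emph{fpf-involution pipe dreams}, introduced in \cite{HMP}, is defined in Section~\ref{pipe-sect}.

\begin{thm}[{\cite[Thms.~1.5 and 1.6]{MP}; see Section~\ref{sr-sect}}]\label{pipe-thm}
For every matching $z$ on $[n]$ we have $J_z=\bigcap_{E\in\FP(z)}(u_{ij}:(i,j)\in E)$, and $J_z$ is the Stanley--Reisner ideal of a vertex-decomposable, hence shellable, simplicial complex.
\end{thm}

Gr\"obner bases for subfamilies of the ideals $I_z$ were studied earlier in \cite{DS,HT,RU}. The proof of the general theorem in \cite{MP} goes through transition equations for the ideals. It uses growth diagrams and a version of Greene's theorem, an analysis of Bruhat order on fixed-point-free involutions that ends in a finite check, a Hilbert series argument, and a recursive untwisting procedure. Marberg and Pawlowski later streamlined the induction in their theory of transition systems \cite{MP2}, which takes the containment $J_z\subseteq\init(I_z)$ and a transition recurrence as its input.

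Our proof needs none of these tools. It has three steps.
\begin{enumerate}[(1)]
\item The longest antidiagonals in the support of a monomial define the rank table of a matching. This follows by exchanging cells between two antidiagonals (Proposition~\ref{table-prop}).
\item The ideal $J_z$ is generated by those $u_P$ for which $P$ can be peeled from its ends down to a symmetric core. For such $P$, exchanging two edges in a term of the Pfaffian shows that $\init(f_P)=u_P$ (Section~\ref{lead-sect}).
\item A linear relation on $X_z$ among the monomials outside $J_z$ is either divisible by a corner variable, or else gives a contradiction on one smaller variety, which step (1) supplies (Section~\ref{main-sect}).
\end{enumerate}
The only geometric input is that $X_z$ is irreducible. This is known \cite{Ch}, but that reference works over $\mathbb C$, so we include a proof. Marberg and Pawlowski report experimental evidence that their Gr\"obner basis works for other antidiagonal term orders, and step (2) confirms this (Section~\ref{order-sect}). We do not revisit their application to $K$-polynomials.

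Several ingredients are borrowed. The rank table of a monomial, the statements of Lemma~\ref{member-lem} and Proposition~\ref{table-prop}, the expansion used for that lemma, and the idea of cutting by a corner variable all come from \cite{MP}. Step (3) recasts that idea in the form of the classical proof, going back to Hodge \cite{Hodge}, that standard monomials on Schubert varieties are independent. The exchange in step (1) is the one behind Dilworth's lattice of maximum antichains \cite{Dilworth}. Other sources are named where they are used. No result of \cite{HMP,KM,MP,MP2} is assumed.

\section{Preliminaries}

\subsection{Term orders}

We write $\init(f)$ for the largest monomial in a nonzero polynomial $f$, and $\init(I)$ for the ideal spanned by these monomials as $f$ ranges over an ideal $I$. The monomials outside $\init(I)$ form a basis of $\Ku/I$ \cite[Thm.~15.3]{Eisenbud}. A subset of $I$ whose initial terms generate $\init(I)$ also generates $I$, and is called a \emph{Gr\"obner basis}.

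It will be convenient to compare monomials that involve extra variables $u_{aa}$. List all $u_{ij}$ with $n\ge i\ge j\ge 1$ in lexicographic order of $(i,j)$. The \emph{reverse lexicographic term order} compares monomials first by degree. In equal degrees, $M<M'$ if the last variable whose exponents differ has the larger exponent in $M$. The one property of this order that we use is
\begin{equation}\label{swap-eq}
u_{ad}\,u_{bc}>u_{ac}\,u_{bd}\qquad\text{whenever $a<b$ and $c<d$.}
\end{equation}
It holds because decreasing a subscript moves a variable earlier in the list, so that $u_{bd}$ comes strictly after the other three.

\subsection{Matchings}

A rank table $r_z$ is symmetric, is even on the diagonal, and grows by $0$ or $1$ when an argument grows by $1$. It determines $z$. We compare tables entrywise, and write $|r_z|$ for the sum of the entries.

Fix $k\in[n-1]$ and let $s_k$ be the transposition $(k,k+1)$. Exchanging the labels $k$ and $k+1$ in $z$ gives a matching $s_kzs_k$, whose table agrees with $r_z$ outside row and column $k$. If $s_kzs_k=z$, put $z^-=z^+=z$. Otherwise, name the two matchings $z^-$ and $z^+$ so that $z^-(k)<z^-(k+1)$ and $z^+(k)>z^+(k+1)$. The next lemma is a form of the lifting property of Bruhat order; compare \cite{RS}. We need it only for irreducibility and for pipe dreams.

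\begin{lem}\label{lift-lem}
For matchings $y$ and $z$ on $[n]$, the following are equivalent:
\[
\text{(i) $r_y\le r_z$ outside row and column $k$;}\qquad
\text{(ii) $r_y\le r_{z^-}$;}\qquad
\text{(iii) $r_{y^+}\le r_z$.}
\]
\end{lem}

\begin{proof}
Clearly (ii) and (iii) each imply (i). For any matching $x$ and any $j\ne k$,
\[
\max\{r_x(k-1,j),\,r_x(k+1,j)-1\}\le r_x(k,j)\le\min\{r_x(k-1,j)+1,\,r_x(k+1,j)\}.
\]
The bounds differ only if exactly one of $x(k),x(k+1)$ is at most $j$. Hence the lower bound is $r_{x^+}(k,j)$ and the upper bound is $r_{x^-}(k,j)$. So (i) gives (ii) and (iii) at $(k,j)$ and $(j,k)$ for $j\ne k$. The entry $(k,k)$ follows because $r_x(k,k)=2\lceil r_x(k,k-1)/2\rceil$.
\end{proof}

\section{Varieties, antidiagonals, and Pfaffians}

\subsection{Orbits and irreducibility}

Invertible matrices act on $\SSM_n$ by $g\cdot N=gNg^T$. The lower triangular group $B_n$ preserves the rank of every $N_{[i][j]}$. Let $N_z\in\SSM_n$ have entries $1$ at $(a,b)$ and $-1$ at $(b,a)$ for each pair $\{a<b\}$ of $z$, and zeros elsewhere. Its upper left ranks are given by $r_z$. Over $\mathbb C$, the following facts are due to Cherniavsky \cite{Ch}.

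\begin{prop}\label{irr-prop}
Every $B_n$-orbit in $\SSM_n$ contains some $N_z$, and every $X_z$ is irreducible.
\end{prop}

\begin{proof}
Given $N\neq0$, let $(p,q)$ be the highest nonzero position in its first nonzero column, so $p>q$. Clear the rest of column $q$ using row $p$, and then the rest of column $p$ using row $q$, always performing the same operation on columns. These operations lie in $B_n$. Rescaling, and repeating on the other rows and columns, proves the first claim.

For the second we induct on $|r_z|$. Suppose $z(1)\ge\dots\ge z(n)$. Then the unmatched points are $1,\dots,t$ for some $t\geq 0$, and $z(a)=n+t+1-a$ for $a>t$. So $r_z(i,j)=\max\{0,i+j-n-t\}$, and $X_z$ is the linear space on which $N_{ij}=0$ for $i+j\le n+t$.

Otherwise choose $k$ with $z(k)<z(k+1)$, so that $z=z^-$ and $|r_{z^+}|<|r_z|$. Let $G$ be the irreducible group of invertible matrices that vanish above the diagonal except possibly at $(k,k+1)$. It preserves the rank of $N_{[i][j]}$ for $i,j\ne k$. By the first claim and Lemma~\ref{lift-lem}, the bounds on these ranks already define $X_z$, so $G\cdot X_{z^+}\subseteq X_z$. Conversely, each $N\in X_z$ lies in $B_n\cdot N_y\subseteq G\cdot N_{y^+}$ for some $y$ with $r_y\le r_z$. Lemma~\ref{lift-lem}, applied to $y$ and $z^+$, gives $N_{y^+}\in X_{z^+}$. Thus $X_z$ is the image of the irreducible variety $G\times X_{z^+}$.
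\end{proof}

\subsection{Pfaffians in the ideal}

\begin{lem}\label{member-lem}
We have $I_z\subseteq I(X_z)$, and $f_P\in I_z$ whenever $P$ is forbidden for $z$.
\end{lem}

\begin{proof}
If $N\in X_z$, $R\subseteq[i]$ and $|R\cap[j]|>r_z(i,j)$, then the columns of $N_{RR}$ indexed by $R\cap[j]$ are dependent. So $\pf(N_{RR})^2=\det N_{RR}=0$.

Now let $P\subseteq[i]\times[j]$ have size $r_z(i,j)+1$, where $i\ge j$. The matrix in \eqref{f-eq} is $V+W$ for
\[
V=\begin{bmatrix}\cU_{BB}&\cU_{BC}\\ \cU_{CB}&\cU_{CC}\end{bmatrix},\qquad
W=\begin{bmatrix}0&0\\0&-\cU_{CC}\end{bmatrix}.
\]
We use the standard expansion $\pf(V+W)=\sum\pm\pf(V_{SS})\pf(W_{S'S'})$, where $S,S'$ run over complementary sets of indices of even size \cite[Lem.~4.2]{Stembridge}. In a nonzero term, $S$ contains the whole first block and does not repeat an element of $[n]$. Then $\pf(V_{SS})=\pm\pf(\cU_{RR})$ with $B\subseteq R\subseteq[i]$. This lies in $I_z$, since $|R\cap[j]|\ge|B|>r_z(i,j)$.
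\end{proof}

\subsection{Antidiagonals and rank tables}

For a monomial $M\in\Ku$, let $\supp(M)$ be the set of cells $(a,b)$ with $a\neq b$ and $u_{ab}\mid M$. This set is \emph{symmetric}, meaning equal to its transpose. For $0\le i,j\le n$, let $r_M(i,j)$ be the largest size of an antidiagonal in $\supp(M)\cap([i]\times[j])$. Since $u_P\mid M$ exactly when $P\subseteq\supp(M)$, we have
\begin{equation}\label{std-eq}
M\notin J_z\quad\Longleftrightarrow\quad r_M\le r_z.
\end{equation}

\begin{lem}\label{double-lem}
If $P$ is a proper antidiagonal, then $P\cup P^T$ contains a symmetric antidiagonal of size $2\lceil|P|/2\rceil$.
\end{lem}

\begin{proof}
One of $P$ and $P^T$ contains a set $H$ of $\lceil|P|/2\rceil$ cells below the diagonal. The northeast end of $H$ has both the least row and the greatest column, so every row of $H$ exceeds every column of $H$. Therefore $H\cup H^T$ is an antidiagonal.
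\end{proof}

\begin{prop}\label{table-prop}
For each monomial $M\in\Ku$ there is a matching $y$ on $[n]$ with $r_M=r_y$.
\end{prop}

\begin{proof}
Write $r=r_M$ and put
\[
\Delta(i,j)=r(i,j)+r(i-1,j-1)-r(i-1,j)-r(i,j-1),
\]
so that $r(i,j)$ is the sum of $\Delta$ over $[i]\times[j]$. Choose largest antidiagonals $P\subseteq[i-1]\times[j]$ and $P'\subseteq[i]\times[j-1]$ in $\supp(M)$. Let $H$ be the set of maximal cells of $P\cup P'$, and let $L$ consist of the non-maximal cells together with $P\cap P'$. As $P\cup P'$ has no chain of three cells, every cell of $L$ is minimal. So $H$ and $L$ are antidiagonals, and $|H|+|L|=|P|+|P'|$. Each cell of $L$ is weakly northwest of a cell of $P$ and of a cell of $P'$, so $L\subseteq[i-1]\times[j-1]$. Hence $\Delta(i,j)\ge0$. Row $i$ of $\Delta$ has sum $r(i,n)-r(i-1,n)\le1$, and likewise for columns. Thus $\Delta$ is a partial permutation matrix.

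The matrix $\Delta$ is symmetric, so $r(i,i)\equiv\Delta(1,1)+\dots+\Delta(i,i)\pmod 2$. Every $r(i,i)$ is even by Lemma~\ref{double-lem}. Therefore $\Delta$ has zero diagonal and is the adjacency matrix of a matching.
\end{proof}

\subsection{Leading terms of block Pfaffians}\label{lead-sect}

Let $P$ be a nonempty antidiagonal with rows $A$ and columns $B$. Its southwest end $(\max A,\min B)$ is \emph{exposed} if $\max A>\max B$. Its northeast end $(\min A,\max B)$ is \emph{exposed} if $\min A<\min B$.

\begin{defn}
A proper antidiagonal is \emph{tidy} if it is symmetric (possibly empty), or if it has an exposed end whose removal leaves a tidy antidiagonal.
\end{defn}

Tidy antidiagonals are untwisted. Indeed, two cells $(a,b),(a',b')$ with $b'<a<a'<b$ prevent each other from being exposed, and they cannot lie in a symmetric antidiagonal because $(a',b')$ is strictly northwest of $(b,a)$.

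Write $\langle S\rangle$ for the smallest interval of integers containing a set $S$.

\begin{lem}\label{tidy-lem}
Let $P$ be a proper antidiagonal with rows $A$ and columns $B$. Then $P\cup P^T$ contains a tidy antidiagonal of size $|P|$ that lies in $\langle A\cup B\rangle\times\langle B\rangle$.
\end{lem}

\begin{proof}
We induct on $|P|$, the empty case being trivial. Suppose the southwest end $(a,b)$ is exposed. Applying the lemma to the rest of $P$ gives a tidy antidiagonal with rows less than $a$ and columns strictly between $b$ and $a$. We may therefore put $(a,b)$ back as an exposed end. An exposed northeast end is treated in the same way, with the inequalities reversed.

If neither end is exposed, then $P\cup P^T\subseteq\langle B\rangle\times\langle B\rangle$. Take the symmetric antidiagonal from Lemma~\ref{double-lem}. If $|P|$ is odd, delete its northeast end. The southwest end is then exposed, and the other cells form a symmetric set.
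\end{proof}

\begin{lem}\label{lead-lem}
If $P\subseteq[n]\times[n]$ is tidy, then $\init(f_P)=u_P$.
\end{lem}

\begin{proof}
Let $B$ and $C$ be as in \eqref{f-eq}. By a \emph{pairing} we mean a perfect matching $\mu$ of the disjoint union $B\sqcup C$ with no edge inside $C$. Let $u^\mu$ be the product of the $u_{vw}$ over its edges $\{v,w\}$. Then $f_P=\sum\pm u^\mu$, summed over the pairings for which $u^\mu$ has no factor $u_{vv}$. One such pairing $\mu_P$ joins $a\in C$ to $b\in B$ for each $(a,b)\in P\setminus P^T$, and joins $a\in B$ to $b\in B$ for each $(a,b)\in P\cap P^T$. Its monomial is $u_P$. We show by induction on $|P|$ that $u^\mu<u_P$ for all other pairings $\mu$, including those with a factor $u_{vv}$. We may assume $P\neq\emptyset$.

Let $(a,b)$ be the southwest end if $P$ is symmetric, and otherwise an exposed end whose removal leaves a tidy antidiagonal. We treat a southwest end; for a northeast end, reverse all comparisons of indices. Consider the edge $e=\{a,b\}$ of $\mu_P$. The vertex $a$ is strictly greater than all other vertices and can be paired only with vertices of $B$, the least of which is $b$.

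A pairing without $e$ therefore has edges $\{a,v\}$ and $\{b,w\}$ with $v\in B$, $b<v$ and $w<a$. Replacing them by $\{a,b\}$ and $\{v,w\}$ gives another pairing, because $v\in B$. By \eqref{swap-eq}, this strictly increases the monomial. So it suffices to compare the pairings that contain $e$. After deleting $e$, these are the pairings for the tidy antidiagonal $P'=P\setminus\{(a,b),(b,a)\}$, and $\mu_P$ becomes $\mu_{P'}$. The claim follows by induction.
\end{proof}

\begin{cor}\label{gen-cor}
The ideal $J_z$ is generated by the monomials $\init(f_P)$ with $P$ tidy and forbidden for $z$. In particular, $J_z\subseteq\init(I_z)$.
\end{cor}

\begin{proof}
If $P\subseteq[i]\times[j]$ is proper and $i\ge j$, then Lemma~\ref{tidy-lem} gives a tidy $P'\subseteq[i]\times[j]$ of the same size with $u_{P'}\mid u_P$. Now apply Lemmas~\ref{lead-lem} and \ref{member-lem}.
\end{proof}

\begin{ex}
The matching $z=\{\{1,2\},\{3,6\},\{4,5\}\}$ has $r_z(5,3)=2$. The antidiagonals $\{(4,1),(3,2),(2,3)\}$ and $\{(5,1),(4,2),(1,3)\}$ are tidy and forbidden. For the first, $f_P=\pf(\cU_{[4][4]})$ has initial term $u_{41}u_{32}$. For the second, $f_P=\pm\det(\cU_{\{1,4,5\},[3]})$ has initial term $u_{51}u_{42}u_{31}$.
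\end{ex}

\section{Standard monomials and pipe dreams}

\subsection{The main induction}\label{main-sect}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
We induct on $|r_z|$. Call the monomials outside $J_z$ \emph{standard}. We claim that they are linearly independent as functions on $X_z$.

If $z$ is empty, the only standard monomial is $1$ and the claim is clear. Otherwise let $q$ be the least matched point and put $p=z(q)$. On $[p]\times[q]$, the table $r_z$ vanishes except that $r_z(p,q)=1$. Suppose that $f$ is a nonzero linear combination of standard monomials that vanishes on $X_z$, chosen of least degree. Write
\[
f=u_{pq}\,g+h,\qquad\text{where $h$ does not involve $u_{pq}$.}
\]
Both $g$ and $h$ are combinations of standard monomials.

Suppose $h=0$. Since $X_z$ is irreducible and $u_{pq}$ is nonzero at $N_z\in X_z$, the polynomial $g$ vanishes on $X_z$. This contradicts the choice of $f$.

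Suppose $h\ne0$, and let $M=\init(h)$. By Proposition~\ref{table-prop} and \eqref{std-eq}, there is a matching $y$ with $r_y=r_M\le r_z$. This inequality and $u_{pq}\nmid M$ show that $\supp(M)$ misses $[p]\times[q]$, so $r_y(p,q)=0$. Hence $|r_y|<|r_z|$, and both $f$ and $u_{pq}$ vanish on $X_y\subseteq X_z$. Then $h\in I(X_y)$, and by induction $M\in\init(I(X_y))=J_y$. As $r_M=r_y$, this contradicts \eqref{std-eq}. The claim is proved.

By Corollary~\ref{gen-cor}, the standard monomials include the monomials outside $\init(I_z)$, which form a basis of $\Ku/I_z$. By the claim and Lemma~\ref{member-lem}, the standard monomials remain independent in the further quotient $\Ku/I(X_z)$. It follows that $J_z=\init(I_z)$ and $I_z=I(X_z)$. This ideal is prime by Proposition~\ref{irr-prop}, so (a) and (b) hold.

Finally, the polynomials in (c) lie in $I_z$ by Lemma~\ref{member-lem}. They include those with $P$ tidy, whose initial terms generate $J_z$ by Corollary~\ref{gen-cor}.
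\end{proof}

\subsection{Other term orders}\label{order-sect}

Call a term order on $\Ku$ \emph{antidiagonal} if
\begin{equation}\label{anti-eq}
u_{da}\,u_{cb}>u_{db}\,u_{ca}>u_{dc}\,u_{ba}\qquad\text{for all }a<b<c<d.
\end{equation}
This says that the order selects the antidiagonal term of each $2\times2$ minor of $\cU$ whose rows and columns are disjoint. (The word has a weaker meaning in \cite{DS}, where only the initial terms of Pfaffians are prescribed.)

\begin{thm}
Theorem~\ref{main-thm} holds for every antidiagonal term order.
\end{thm}

\begin{proof}
Only Lemma~\ref{lead-lem} depends on the order. On a finite set of monomials, any term order is induced by a weight vector \cite[Lem.~3.1.1]{HH}. So choose real weights $\omega_{ij}=\omega_{ji}$, for $i\ne j$, that induce the given order in degrees at most $n$. Take $\omega_{11}$ and $\omega_{nn}$ very negative, and for small $\varepsilon>0$ put
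\[
\omega_{aa}=\omega_{a,a-1}+\omega_{a+1,a}-\omega_{a+1,a-1}+\varepsilon\qquad(1<a<n).
\]
Then $\omega_{a,c+1}+\omega_{a+1,c}>\omega_{ac}+\omega_{a+1,c+1}$ for all $a,c\in[n-1]$. For $|a-c|\ge2$ this is the first inequality in \eqref{anti-eq}, and for $|a-c|=1$ it says that $\varepsilon>0$. For $a=c$ it follows from the second inequality in \eqref{anti-eq} at $a-1,a,a+1,a+2$, or from the choice of $\omega_{11}$ and $\omega_{nn}$. Summing over a rectangle gives \eqref{swap-eq} for weights. The proof of Lemma~\ref{lead-lem} now shows that $u_P$ is the unique term of greatest weight in $f_P$, which has degree at most $n$.
\end{proof}

\subsection{Pipe dreams and Demazure products}\label{pipe-sect}

The \emph{word} of a finite set $D$ of cells lists the letters $a+b-1$ for $(a,b)\in D$, taking rows from top to bottom and reading each from right to left. For a permutation $w$, let $\RP(w)$ be the family of sets whose word is a reduced word for $w$.

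We identify perfect matchings on $[2n]$ with fixed-point-free involutions in $S_{2n}$. If a matching $z$ on $[n]$ has unmatched points $i_1<\dots<i_t$, extend it to a perfect matching $\hat z$ on $[2n]$ by joining each $i_l$ to $n+l$ and pairing the remaining points consecutively. Then $\FP(z)$ consists of the parts strictly below the diagonal of the symmetric sets in $\RP(\hat z)$.

Recall the \emph{Demazure product} $*$, the associative product on permutations for which $w*s_k$ is the longer of $w$ and $ws_k$, and $s_k*w$ is the longer of $w$ and $s_kw$. Let $\delta(D)$ be the Demazure product of the word of $D$. Define $r_w$ for a permutation $w$ by the same formula as for a matching.

The next lemma is a form of the duality between antidiagonals and pipe dreams \cite{JM,KM}. We prove it with the usual recursion for longest common subsequences, whose link with Demazure products appears in work of Tiskin \cite{Tiskin}.

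\begin{lem}\label{dem-lem}
The largest size of an antidiagonal in $([i]\times[j])\setminus D$ is $r_{\delta(D)}(i,j)$.
\end{lem}

\begin{proof}
Fix $j$, and follow the sequence $\rho_k=r_w(k,j)$ as $w$ runs through the partial products of the word of $D$. The letter $k$ changes only $\rho_k$, replacing it by $\max\{\rho_{k-1},\rho_{k+1}-1\}$. Let $c(a,b)$ be the value of $\rho_{a+b-1}$ just after the reading passes position $(a,b)$, with initial values $c(0,b)=\min\{b-1,j\}$. Then
\[
c(a,b)=\begin{cases}c(a-1,b+1)&\text{if }(a,b)\notin D,\\ \max\{c(a-1,b),\,c(a,b+1)-1\}&\text{if }(a,b)\in D.\end{cases}
\]
As all $\rho_k\le j$, induction on $a$ gives $c(a,b)=j$ for $b>j$. So $L(a,b)=c(a,b)-b+1$, for $1\le b\le j+1$, vanishes when $a=0$ or $b=j+1$. Elsewhere it equals $L(a-1,b+1)+1$ if $(a,b)\notin D$, and $\max\{L(a-1,b),L(a,b+1)\}$ if $(a,b)\in D$.

The largest size of an antidiagonal in $([a]\times\{b,\dots,j\})\setminus D$ obeys the same recursion. Indeed, if the corner $(a,b)$ is available then it can replace the southwest end of any antidiagonal, and if not then no antidiagonal meets both row $a$ and column $b$. Finally $L(i,1)=r_{\delta(D)}(i,j)$, since the letter $i$ does not occur below row $i$.
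\end{proof}

\begin{lem}\label{ext-lem}
A perfect matching $x$ on $[2n]$ has $r_x\le r_{\hat z}$ if and only if $r_x\le r_z$ on $[n]\times[n]$.
\end{lem}

\begin{proof}
The tables $r_{\hat z}$ and $r_z$ agree on $[n]\times[n]$. Let $i\ge j$ with $i>n$, and put $j'=\min\{j,n\}$. Counting the $b\le j$ with $\hat z(b)\le i$, in the three cases $j\le n$, $n<j\le n+t$ and $j>n+t$, shows that $r_{\hat z}(i,j)$ is
\[
\min\{j,\ r_z(n,j')+(i-n)+(j-j')\},
\]
rounded down to an even number if $i=j$. If $r_x(n,j')\le r_z(n,j')$, then this number bounds $r_x(i,j)$, because $r_x$ grows in steps of at most $1$ and is even on the diagonal.
\end{proof}

Let $\Lambda$ be the set of cells $(i,j)$ with $i>j$ and $i+j\le2n$. For $E\subseteq\Lambda$, put
\[
\tilde E=E\cup E^T\cup\{(i,i):i\in[n]\}\qquad\text{and}\qquad\gamma(E)=\delta(\tilde E).
\]
Say that $E$ is a \emph{dream} for a perfect matching $y$ on $[2n]$ if $\tilde E\in\RP(y)$. All dreams for $y$ have size $(\ell(y)-n)/2$, where $\ell$ is Coxeter length. The following way of reading a symmetric pipe dream is in the spirit of \cite{HMP}.

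\begin{lem}\label{sym-lem}
Each $\gamma(E)$ is a perfect matching on $[2n]$. If the last cell $c$ of $E$ in reading order has letter $k$, then $\gamma(E)=\gamma(E\setminus\{c\})^+$ with respect to $k$, and this step either changes nothing or adds $2$ to the length. Moreover, $\FP(z)$ is the set of dreams for $\hat z$.
\end{lem}

\begin{proof}
If one cell is strictly northwest of another, their letters differ by at least $2$. So any listing of $D$ in which $(a,b)$ precedes $(a',b')$ whenever $a\le a'$ and $b\ge b'$ gives the word of $D$ up to commutations. If $D$ is symmetric with lower part $E$, we may thus read the reversed word of $E$, then the diagonal letters, and then the word of $E$.

Hence $\gamma(\emptyset)=s_1s_3\cdots s_{2n-1}$, and $\gamma(E)=s_k*x*s_k$ for $x=\gamma(E\setminus\{c\})$, which is a perfect matching by induction. If $x(k)>x(k+1)$, this product is $x=x^+$. Otherwise $x(k),x(k+1)\notin\{k,k+1\}$, and the product is $s_kxs_k=x^+$, of length $\ell(x)+2$.

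If $D\in\RP(\hat z)$ is symmetric, then its letters are less than $2n$, and the same reading shows that $\hat z$ is conjugate to the product of the $s_{2i-1}$ with $(i,i)\in D$. As $\hat z$ has $n$ two-cycles, $D=\tilde E$ for some $E\subseteq\Lambda$.
\end{proof}

\subsection{Stanley--Reisner complexes}\label{sr-sect}

For $Q\subseteq\Lambda$ and a perfect matching $y$ on $[2n]$, let
\[
\Sigma(y,Q)=\{F\subseteq Q:r_{\gamma(Q\setminus F)}\le r_y\}.
\]
This is a simplicial complex by Lemma~\ref{dem-lem}. A complex is \emph{vertex-decomposable} if it is $\emptyset$ or $\{\emptyset\}$, or if it is pure and some element of its ground set has vertex-decomposable link and deletion. Such complexes are shellable \cite{PB}. We use Knutson and Miller's recursion for subword complexes \cite{KM2}, as is also done in \cite{MP}. Here it identifies the facets as well.

\begin{lem}\label{facet-lem}
The complex $\Sigma(y,Q)$ is vertex-decomposable, and its facets are the sets $Q\setminus E$ where $E\subseteq Q$ is a dream for $y$.
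\end{lem}

\begin{proof}
We induct on $|Q|$. The table of $\gamma(\emptyset)$ is $\min\{i,j\}$, rounded down to an even number on the diagonal, which is the largest table a matching can have. So $\Sigma(y,\emptyset)$ is $\{\emptyset\}$ if $y=\gamma(\emptyset)$ and is $\emptyset$ otherwise, as required.

Now let $c$ be the last cell of $Q$, with letter $k$, and put $Q'=Q\setminus\{c\}$. The link of $c$ is $\Sigma(y,Q')$. By Lemma~\ref{lift-lem}, we have $r_{x^+}\le r_y$ if and only if $r_x\le r_{y^-}$. So by Lemma~\ref{sym-lem}, the deletion of $c$ is $\Sigma(y^-,Q')$.

Let $F$ be a facet. If $c\in F$, then $Q\setminus F$ is a dream for $y$, by induction applied to the link. If $c\notin F$, then the link and deletion differ, so $y^-\ne y$. By induction $Q'\setminus F$ is a dream for $y^-$, and adding $c$ gives a dream for $y$ by Lemma~\ref{sym-lem}. Thus the complex is pure, and so it is vertex-decomposable. Conversely, the complement of a dream for $y$ is a face of the same size as the facets.
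\end{proof}

\begin{proof}[Proof of Theorem~\ref{pipe-thm}]
Let $\Lambda_0=\{(i,j):n\ge i>j\ge1\}\subseteq\Lambda$. For $F\subseteq\Lambda_0$, the monomial $M=\prod_{(i,j)\in F}u_{ij}$ has support $([n]\times[n])\setminus\tilde E$, where $E=\Lambda_0\setminus F$. By \eqref{std-eq} and Lemmas~\ref{dem-lem} and \ref{ext-lem}, we have $M\notin J_z$ if and only if $F\in\Sigma(\hat z,\Lambda_0)$. Since $J_z$ has square-free generators, it is the Stanley--Reisner ideal of this complex. It is therefore the intersection of the primes $(u_{ij}:(i,j)\in E)$ over the complements $E$ of the facets \cite[Thm.~1.7]{MS}.

By Lemmas~\ref{sym-lem} and \ref{facet-lem}, it remains to see that every dream $E$ for $\hat z$ lies in $\Lambda_0$. By Lemma~\ref{dem-lem}, the tables of $\gamma(E)$ and $\gamma(E\cap\Lambda_0)$ agree on $[n]\times[n]$. So by Lemma~\ref{ext-lem}, the set $\Lambda\setminus(E\cap\Lambda_0)$ is a face of $\Sigma(\hat z,\Lambda)$. It contains the facet $\Lambda\setminus E$, whence $E\subseteq\Lambda_0$.
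\end{proof}

\section{The classical case}

For ordinary matrices, our argument reduces to a very short proof of Knutson and Miller's Gr\"obner basis theorem \cite{KM}. Let $w$ be a partial permutation matrix with rank table $r_w$. Its matrix Schubert variety $X_w$ is irreducible \cite[Ch.~15]{MS}. Let $I_w$ be generated by the minors of size $r_w(i,j)+1$ in the upper left $i\times j$ submatrices of a generic matrix, and let $J_w$ be generated by their antidiagonal terms. For a term order that selects these terms, the containments $I_w\subseteq I(X_w)$ and $J_w\subseteq\init(I_w)$ are immediate.

The first paragraph of the proof of Proposition~\ref{table-prop} shows that each $r_M$ is the rank table of a partial permutation matrix. The induction in Section~\ref{main-sect}, with $(p,q)$ the position of the leftmost $1$ in $w$, then gives $I_w=I(X_w)$ and $\init(I_w)=J_w$.

\end{document}
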